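\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[Optimal discriminant conditions]{Optimal discriminant conditions in multiparameter perturbation theory of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a normal matrix over $\C[[X]]$, $X=(X_1,\ldots,X_n)$, is unitarily diagonalizable as soon as its discriminant has no semidefinite irreducible factor, and that this property characterizes the discriminants that force diagonalizability. Parusi\'nski and Rond had assumed the discriminant to be a monomial times a unit. For matrices of a given size $d$ we find the sharp condition on the irreducible factors: their residue fields must have level at least $2d$, or at least $d$ for real matrices.

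The proof rests on a factorization of the discriminant, which also decides whether an arbitrary matrix is diagonalizable. We deduce necessary and sufficient conditions for the singular value decomposition and for the global diagonalization of analytic families of normal matrices.
\end{abstract}

\maketitle

\section{Introduction}

Perturbation theory asks how the eigenvalues and eigenvectors of a matrix vary when the matrix moves in a family. The model answer is Rellich's theorem \cite{Rel}, see also \cite{Kato}: along a real analytic curve of Hermitian matrices, both can be chosen analytic. With two or more parameters this is false. Kurdyka and Paunescu \cite{KP}, for symmetric matrices, and Rainer \cite{Ra1,Ra2}, for normal ones, proved that analyticity is restored by blowing up the parameter space. Grandjean \cite{Gra} gave another proof.

Parusi\'nski and Rond \cite[Theorem 2.5]{PR} found a condition under which no blowing-up is needed: a normal matrix $A$ over $\C[[X]]$ is unitarily diagonalizable if its discriminant $\Delta_A$ is a monomial times a unit. This condition is far from necessary. Recently Dai, Liang, Lu and Zhi \cite{DLLZ} showed that $A$ is unitarily diagonalizable if and only if its eigenvalues and spectral projections are power series, and gave an algorithm, based on prime decomposition and integral closure, to test this for algebraic data. This does not say which discriminants guarantee that the eigenvalues and projections are power series.

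\medskip

In this paper we answer that question. The \emph{level} $s(q)$ of an irreducible series $q\in\R[[X]]$ is the least number of squares with sum $-1$ in the fraction field of $\R[[X]]/(q)$. We call $q$ \emph{semidefinite} if $s(q)<\infty$. For convergent series this means that $q$ does not change sign near the origin. Our main result, contained in Theorems \ref{thm:main}, \ref{thm:real} and \ref{thm:size}, is the following.

\begin{quote}\itshape
Let $d\ge2$ and $0\ne f\in\C[[X]]$. All normal $d\times d$ matrices over $\C[[X]]$ whose discriminant divides a power of $f$ are unitarily diagonalizable if and only if every irreducible $q\in\R[[X]]$ dividing $f$ has level at least $2d$. For matrices over $\R[[X]]$ the same holds with $d$ in place of $2d$.
\end{quote}

In particular $A$ is unitarily diagonalizable if $\Delta_A$ has no semidefinite factor, however singular the hypersurface $\Delta_A=0$ may be. If the size is not prescribed, the converse holds for each individual discriminant (Corollary \ref{cor:disc}). We also determine the spectra that force diagonalizability (Theorem \ref{thm:spectrum}).

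For a single matrix we obtain a criterion that requires neither normality nor a knowledge of the eigenvalues. The discriminant factors as $\Delta_A=g_A^2\sigma_A$, where $g_A$ is the greatest common divisor of explicit minors. A semisimple matrix is diagonalizable over $\C[[X]]$ if and only if $\sigma_A(0)\neq0$ (Theorem \ref{thm:arbitrary}).

In Section \ref{sec:svd} we apply these results to the singular value decomposition, and in Section \ref{sec:hensel} we extend them to convergent and algebraic series. In Section \ref{sec:defect} we describe the set of points where an analytic family is not diagonalizable, and the changes of parameters that remove this set. Finding a satisfactory global theorem is posed as an open problem in \cite{PR}. In Section \ref{sec:global} we give necessary and sufficient conditions for global diagonalization on any real analytic manifold.

\medskip

The proof in \cite{PR} is an induction on the size of the matrix, modelled on a proof of the Abhyankar--Jung Theorem, and it depends on the discriminant being monomial. We work instead with the Pl\"ucker coordinates of the algebra generated by $A$. An irreducible factor $q$ of $\sigma_A$ yields a nonzero nilpotent normal matrix modulo $q$, and this bounds the level of $q$. Conversely, a relation between squares modulo $q$ can be corrected to an exact expression of $q^2$ as a sum of squares, from which we build the counterexamples.

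Several ingredients have antecedents. It is classical that discriminants and subdiscriminants of symmetric matrices are sums of squares of minors, see \cite{Il,Par,Roy,Dom}. Adkins \cite{Ad} proved Rellich's theorem algebraically, over a class of discrete valuation rings. Grandjean \cite{Gra} showed that the eigenspaces of an analytic family extend across the discriminant locus once a certain Fitting ideal is principal. The implication (iii)$\Rightarrow$(i) of Theorem \ref{thm:criterion} is the same principle for a different ideal. The new points are the exact relation of such an ideal to the discriminant, the bound on the level, and the constructions showing that the bound is sharp.

\subsection{Notation and conventions}
The letter $\K$ stands for $\R$ or $\C$, and $F$ for the fraction field of $\C[[X]]$. Conjugation acts on the coefficients of a series and fixes the $X_j$. We put $|f|^2=f\bar f$ and $A^*=\bar A^{\,t}$. A matrix $A$ is \emph{normal} if $AA^*=A^*A$ and \emph{unitary} if $A^*A=\I$. It is \emph{diagonalizable} over a ring if it is conjugate to a diagonal matrix by a matrix invertible over that ring, and \emph{unitarily diagonalizable} if the conjugating matrix can be taken unitary. In Sections \ref{sec:reduction}--\ref{sec:svd} the ring is $\C[[X]]$ unless we say otherwise.

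Let $A$ be a $d\times d$ matrix over a domain containing $\C$. Let $\lambda_1,\ldots,\lambda_l$ be its distinct eigenvalues in an algebraic closure of the fraction field, with multiplicities $\mu_1,\ldots,\mu_l$. As in \cite{PR}, $\Delta_A$ is the first nonzero generalized discriminant of the characteristic polynomial:
\[
\Delta_A=\det\big(\Tr A^{j+k}\big)_{0\le j,k<l}=\mu_1\cdots\mu_l\prod_{j<k}(\lambda_j-\lambda_k)^2 .
\]
We call $A$ \emph{semisimple} if it is diagonalizable over the algebraic closure. Then $A=\sum\lambda_j\Pi_j$, where the $\Pi_j$ are the \emph{spectral projections}.

For $q\in\R[[X]]$ irreducible, $\kappa(q)$ is the fraction field of $\R[[X]]/(q)$. Thus $s(q)<m$ if and only if $q$ divides a sum of $m$ squares of real series that are not all divisible by $q$. By Pfister's theorem \cite[Chapter XI]{Lam}, a finite level is a power of $2$. We call $q$ \emph{indefinite} if $s(q)=\infty$, that is, if $(q)$ is a real ideal. A \emph{semidefinite factor} of $f\in\C[[X]]$ is a semidefinite irreducible element of $\R[[X]]$ that divides $f$.

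\section{Reduction of normal matrices}\label{sec:reduction}

\subsection{The algebra generated by a matrix}
We fix a basis $H_1,\ldots,H_{d^2}$ of $Mat_d(\C)$ made of Hermitian matrices with $\Tr(H_aH_b)=\delta_{ab}$. In this basis $\Tr(NN')$ is the standard bilinear product of the coordinates, and the coordinates of $N^*$ are the conjugates of those of $N$.

Let $\Lambda$ be a domain containing $\C$, with fraction field $L$, and let $A\in Mat_d(\Lambda)$. Let $T_A$ be the $d^2\times l$ matrix whose columns are the coordinates of $\I,A,\ldots,A^{l-1}$. We denote by $\omega_A=(\omega_\nu)$ the vector of its $l\times l$ minors, and by $J_A\subset\Lambda$ the ideal they generate. (Any other basis of $Mat_d(\C)$ gives the same ideal.) The Cauchy--Binet formula gives
\begin{equation}\label{eq:CB}
\Delta_A=\det(T_A^tT_A)=\sum_\nu\omega_\nu^2 .
\end{equation}
If $A$ is semisimple, then $L[A]$ has dimension $l$ and $\omega_A$ is its vector of Pl\"ucker coordinates. The next lemma is our main tool.

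\begin{lemma}\label{lem:algebra}
Suppose that $\Lambda$ is local with residue field $k$, that $A$ is semisimple, and that $J_A=g\Lambda$. Put $B=L[A]\cap Mat_d(\Lambda)$, and let $B_0$ be the image of $B$ in $Mat_d(k)$.
\begin{enumerate}
\item[(a)] $B$ is a free $\Lambda$-module of rank $l$, and $B_0=B\otimes_\Lambda k$.
\item[(b)] $\Delta_A/g^2$ is a unit if and only if $B_0$ has no nonzero nilpotent element.
\item[(c)] If the conditions in {\rm(b)} hold, $\Lambda$ is Henselian and $k=\C$, then all the $\lambda_j$ are in $\Lambda$ and all the $\Pi_j$ are in $Mat_d(\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Lambda$ is local, $J_A$ is generated by one of the minors. So we may assume that $g=\det T'$ for an $l\times l$ submatrix $T'$ of $T_A$. The columns of $T_AT'^{-1}$ are the coordinates of a basis $b_1,\ldots,b_l$ of $L[A]$. By Cramer's rule these coordinates lie in $g^{-1}J_A=\Lambda$, and $l$ of the rows form the identity matrix. Hence the $b_j$ are a basis of $B$ and their images in $Mat_d(k)$ are linearly independent. This proves (a).

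By \eqref{eq:CB} we have $\det(\Tr b_ab_b)=\Delta_A/g^2$. This is a unit exactly when the form $\Tr(NN')$ is nondegenerate on the commutative algebra $B_0$. A nilpotent $N\in B_0$ lies in the kernel of the form, because every product $NN'$ is nilpotent. Conversely, if $N$ is in the kernel, then $\Tr N^r=0$ for all $r\ge1$, so $N$ is nilpotent. This proves (b).

In case (c) we have $B_0\simeq\C^l$. As $B$ is a finite algebra over a Henselian local ring, the primitive idempotents of $B_0$ lift to orthogonal idempotents $\Pi_1,\ldots,\Pi_l$ of $B$ with sum $\I$. By Nakayama's Lemma they form a basis of $B$, so $A=\sum\lambda_j\Pi_j$ with $\lambda_j\in\Lambda$. Since $A$ has $l$ distinct eigenvalues, this is its spectral decomposition.
\end{proof}

\begin{lemma}\label{lem:vandermonde}
If $A$ is diagonalizable over $\Lambda$, then $J_A$ is generated by $\delta=\prod_{j<k}(\lambda_k-\lambda_j)$.
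\end{lemma}

\begin{proof}
The $\lambda_j$ and $\Pi_j$ are defined over $\Lambda$. We have $T_A=TV$, where the columns of $T$ are the coordinates of the $\Pi_j$ and $V$ is the Vandermonde matrix of the $\lambda_j$. Since $T^tT=\diag(\mu_1,\ldots,\mu_l)$, the maximal minors of $T$ generate the unit ideal.
\end{proof}

Now take $\Lambda=\C[[X]]$, which is factorial. Let $g_A$ be a greatest common divisor of the $\omega_\nu$ and write
\begin{equation}\label{eq:factor}
\omega_A=g_A\,\eta,\qquad \sigma_A=\sum_\nu\eta_\nu^2,\qquad\text{so that}\qquad \Delta_A=g_A^2\,\sigma_A .
\end{equation}
The series $g_A$ and $\sigma_A$ are defined up to units. The ideal $J_A$ is principal if and only if $\eta(0)\ne0$.

\begin{theorem}\label{thm:arbitrary}
A matrix $A\in Mat_d(\C[[X]])$ is diagonalizable if and only if it is semisimple and $\sigma_A(0)\neq0$.
\end{theorem}

\begin{proof}
If $A$ is diagonalizable, we may take $g_A=\delta$ by Lemma \ref{lem:vandermonde}, and then $\sigma_A=\mu_1\cdots\mu_l$. Conversely, if $\sigma_A(0)\ne0$, then $\eta(0)\neq0$ and $J_A=(g_A)$. By Lemma \ref{lem:algebra}, the $\lambda_j$ and $\Pi_j$ are defined over $\C[[X]]$. The images of the $\Pi_j$ are direct summands of $\C[[X]]^d$, hence free, and their bases together diagonalize $A$.
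\end{proof}

\subsection{Complex normal matrices}

\begin{theorem}\label{thm:criterion}
For a normal matrix $A\in Mat_d(\C[[X]])$ the following are equivalent:
\begin{enumerate}
\item[(i)] $A$ is unitarily diagonalizable;
\item[(ii)] $A$ is diagonalizable;
\item[(iii)] $J_A$ is principal;
\item[(iv)] $\sigma_A(0)\ne0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:main}
Let $A\in Mat_d(\C[[X]])$ be normal. Suppose that $s(q)\ge 2d$ for every irreducible $q\in\R[[X]]$ dividing $\Delta_A$. This holds, in particular, if $\Delta_A$ has no semidefinite factor. Then $A$ is unitarily diagonalizable.
\end{theorem}

The proofs use two elementary lemmas and Proposition \ref{prop:level}.

\begin{lemma}\label{lem:conj}
{\rm(a)} If a vector $\eta$ over $\C[[X]]$ satisfies $\bar\eta=u\eta$ with $u$ a unit, then some unit multiple of $\eta$ has entries in $\R[[X]]$.

{\rm(b)} Let $q\in\R[[X]]$ be irreducible. If $s(q)\ge2$, then $q$ is prime in $\C[[X]]$ and $\C[[X]]/(q)$ has fraction field $\kappa(q)(i)$. If $s(q)=1$, then $q=up\bar p$, where $u$ is a real unit and $p,\bar p$ are non-associate primes of $\C[[X]]$. In both cases $q$ is square-free in $\C[[X]]$.
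\end{lemma}

\begin{proof}
(a) The vectors $(1+u)\eta$ and $i(1-u)\eta$ are real, and one of $1+u$, $1-u$ is a unit.

(b) We have $\C[[X]]/(q)=(\R[[X]]/(q))[T]/(T^2+1)$, which gives the first case. If $s(q)=1$, then $q$ divides a product $(a+ib)(a-ib)$ with $a,b$ real and $q\nmid a$, so $q$ is not prime in $\C[[X]]$. Let $p$ be a prime factor of $q$. If $\bar p$ were associate to $p$, then by (a) $q$ would have a proper real factor. So $p\bar p$ divides $q$, and the quotient is real, hence a unit.
\end{proof}

\begin{lemma}\label{lem:normal}
{\rm(a)} A normal matrix $A\in Mat_d(\C[[X]])$ is semisimple, its spectral projections are self-adjoint, and $F[A]$ is stable under $*$.

{\rm(b)} If $\Pi\in Mat_d(\K[[X]])$ and $\Pi=\Pi^*=\Pi^2$, then the image of $\Pi$ in $\K[[X]]^d$ has an orthonormal basis.
\end{lemma}

\begin{proof}
(a) The fraction field of $\R[[X]]$ is formally real. Let $\mathsf R$ be a real closure. Then $\mathsf R(i)$ is an algebraic closure of $F$, and the spectral theorem holds over it. So $A=\sum\lambda_j\Pi_j$ with $\Pi_j^*=\Pi_j$. Hence $A^*=\sum\bar\lambda_j\Pi_j$ is a linear combination of $\I,\ldots,A^{l-1}$ over $\mathsf R(i)$, and therefore over $F$.

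(b) We argue as in \cite{DLLZ}. Let $(e_j)$ be an orthonormal basis of the image of $\Pi(0)$. By Nakayama's Lemma the $\Pi e_j$ form a basis of the image of $\Pi$, and their Gram matrix is $\I$ at the origin. The Gram--Schmidt process applies, since it only needs inverses and square roots of real series with constant term $1$.
\end{proof}

\begin{prop}\label{prop:level}
Let $A\in Mat_d(\C[[X]])$ be normal.
\begin{enumerate}
\item[(a)] One can choose $g_A$ in \eqref{eq:factor} so that all the $\eta_\nu$ are in $\R[[X]]$.
\item[(b)] Every irreducible $q\in\R[[X]]$ dividing $\sigma_A$ satisfies $s(q)<2d$. If $A$ is real, then $s(q)<d$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Since $F[A]$ is stable under $*$, both $\eta$ and $\bar\eta$ are Pl\"ucker vectors of $F[A]$. So $\bar\eta=u\eta$ with $u\in F$. Each of the two vectors has coprime entries, so $u$ is a unit. Apply Lemma \ref{lem:conj}(a).

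(b) As $\sigma_A$ is not a unit, we have $d\ge2$. So we may assume that $s(q)\ge2$. Let $\Lambda$ be the localization of $\C[[X]]$ at the prime $(q)$. It is stable under conjugation, and its residue field is $k=\kappa(q)(i)$. Some $\eta_\nu$ is not divisible by $q$, so $J_A\Lambda=g_A\Lambda$, while $\Delta_A/g_A^2$ is not a unit of $\Lambda$. By Lemma \ref{lem:algebra}(b), the algebra $B_0\subset Mat_d(k)$ contains a nilpotent $N\neq0$.

If $A$ is real, then $B_0$ is stable under entrywise conjugation. Since $B_0$ is commutative, $N+\bar N$ and $i(N-\bar N)$ are nilpotent too, and one of them is nonzero. So in this case we may take $N$ with entries in $\kappa(q)$.

Replacing $N$ by a power, we may assume that $N\ne0$ and $N^2=0$. The algebra $B_0$ is stable under $*$, so $N$ commutes with $N^*$ and $(N^*N)^2=0$. Put $W=N$ if $N^*N=0$, and $W=N^*N$ otherwise. Then $W\ne0$ and $W^*W=0$. A nonzero column $(a_j+ib_j)_j$ of $W$, with $a_j,b_j\in\kappa(q)$, satisfies
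\[
\sum_{j=1}^d(a_j^2+b_j^2)=0 .
\]
Thus $s(q)<2d$. If $A$ is real, then all the $b_j$ vanish and $s(q)<d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
With $\eta$ real, $\sigma_A(0)=\sum\eta_\nu(0)^2$ is nonzero exactly when $\eta(0)\ne0$. So (iii) and (iv) are equivalent. By Theorem \ref{thm:arbitrary} and Lemma \ref{lem:normal}(a) they are equivalent to (ii). If (ii) holds, the $\Pi_j$ are self-adjoint matrices over $\C[[X]]$. Their images are mutually orthogonal and have orthonormal bases by Lemma \ref{lem:normal}(b). This gives (i), and (i) clearly implies (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\sigma_A$ real. An irreducible factor of $\sigma_A$ in $\R[[X]]$ would divide $\Delta_A$ and have level less than $2d$. So $\sigma_A$ is a unit, and Theorem \ref{thm:criterion} applies.
\end{proof}

\begin{ex}
An irreducible $q\in\R[[X]]$ of odd order is indefinite. Indeed, by Weierstrass preparation, $\kappa(q)$ is an extension of odd degree of a formally real field. Taking $q=X_j$, we recover the diagonalization theorem of \cite{PR}. Theorem \ref{thm:main} also applies when $\Delta_A$ is any product of real series of order one, with arbitrary tangencies. It applies to the powers of $X_1^2-X_2^3$, for which $\R[[X_1,X_2]]/(q)\subset\R[[t]]$. It applies to $\Delta_A=(X_1+iX_2)^2$, which has no irreducible factor with real coefficients.
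\end{ex}

\subsection{Real normal matrices}
For real matrices the bound on the level is halved.

\begin{theorem}\label{thm:real}
Let $A\in Mat_d(\R[[X]])$ be normal. Then $J_A$ is principal if and only if there is an orthogonal $Q\in Mat_d(\R[[X]])$ such that $Q^{-1}AQ$ is block diagonal, with blocks of size one and blocks of the form
\[
\begin{pmatrix}a&b\\-b&a\end{pmatrix},\qquad a,b\in\R[[X]].
\]
If $A$ is symmetric, only blocks of size one are needed. These conditions hold whenever every irreducible factor $q\in\R[[X]]$ of $\Delta_A$ satisfies $s(q)\ge d$.
\end{theorem}

\begin{proof}
Such a block diagonal matrix is diagonalized by a constant unitary matrix, so $J_A$ is principal if $Q$ exists.

For the converse we pass from the complex form to the real one as in \cite[Theorem 2.9]{PR}. By Theorem \ref{thm:criterion} the $\lambda_j$ and $\Pi_j$ are defined over $\C[[X]]$, and conjugation permutes the pairs $(\lambda_j,\Pi_j)$. If $\lambda_j$ is real, which is always the case for $A$ symmetric, then $\Pi_j$ is real, and we take a real orthonormal basis of its image. For each pair $\lambda_j=a+ib$, $\bar\lambda_j$ with $b\ne0$, we take an orthonormal basis $(v_r)$ of the image of $\Pi_j$. Then $(\bar v_r)$ is an orthonormal basis of the image of $\bar\Pi_j$. The vectors $\sqrt2\operatorname{Re}v_r$ and $\sqrt2\operatorname{Im}v_r$ are orthonormal and give blocks of the stated form.

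The last assertion follows from Proposition \ref{prop:level}(b), as in the proof of Theorem \ref{thm:main}.
\end{proof}

\section{Optimality of the assumptions}\label{sec:optimal}

The basic non-diagonalizable example, taken from \cite{KP}, is $vv^t$ with $v=(X_1,X_2)^t$. Its eigenvalues are $0$ and $X_1^2+X_2^2$. It cannot be imitated directly for a general semidefinite $q$, since $\pm q$ need not be a sum of squares. We show that $q^2$ is always a sum of squares in a nontrivial way.

\begin{lemma}\label{lem:squares}
Let $q\in\R[[X]]$ be irreducible, of finite level $s$. There are $h_j,a_j\in\R[[X]]$, with $q\nmid h_1$ and $q\nmid a_1$, such that
\[
q^2=h_0^2+h_1^2+\cdots+h_{s+1}^2,\qquad q^4=a_1^2+\cdots+a_{s+1}^2 .
\]
\end{lemma}

\begin{proof}
Write $f_1^2+\cdots+f_{s+1}^2=qr$ with $q\nmid f_1$. After multiplying the $f_j$ by a small constant we have $|r(0)|<2$. Then $1-r^2/4=w^2$ for a unit $w\in\R[[X]]$. Put
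\[
h_0=q-\tfrac12f_1^2r,\qquad h_1=wf_1^2,\qquad h_j=f_1f_j\quad(2\le j\le s+1).
\]
Then $q\nmid h_1$ and
\[
\sum_{j=0}^{s+1}h_j^2=q^2-f_1^2qr+\tfrac14f_1^4r^2+\big(1-\tfrac14r^2\big)f_1^4+f_1^2\sum_{j=2}^{s+1}f_j^2=q^2 .
\]

We turn to $q^4$. If $s=1$, write $q=up\bar p$ as in Lemma \ref{lem:conj}. Then $q^4=|u^2p^4|^2$. The real and imaginary parts of $u^2p^4$ are not both divisible by $q$, because $\bar p\nmid p^4$.

If $s\ge2$, then $s$ is even and we use the formula of the Hopf map. Put $z_j=h_{2j}+ih_{2j+1}$ for $0\le j\le s/2$. From $q^2=\sum|z_j|^2$ we get
\[
q^4=\big(2|z_0|^2-q^2\big)^2+\sum_{j=1}^{s/2}|2z_0z_j|^2 ,
\]
which is a sum of $s+1$ squares. Since $q\nmid h_1$ and $-1$ is not a square in $\kappa(q)$, the series $a_1=2(h_0^2+h_1^2)-q^2$ is not divisible by $q$.
\end{proof}

\subsection{Matrices of a given size}

\begin{theorem}\label{thm:size}
Let $d\geq2$. Put $m=d$ if $\K=\R$ and $m=2d$ if $\K=\C$.
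\begin{enumerate}
\item[(a)] If $q\in\R[[X]]$ is irreducible and $s(q)<m$, there is a self-adjoint $A\in Mat_d(\K[[X]])$, with the simple eigenvalues $q^8,2q^8,\ldots,dq^8$, that is not diagonalizable.
\item[(b)] Let $0\ne f\in\C[[X]]$. All normal matrices in $Mat_d(\K[[X]])$ whose discriminant divides a power of $f$ are unitarily diagonalizable if and only if $s(q)\ge m$ for every irreducible $q\in\R[[X]]$ dividing $f$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) There is $v\in\K[[X]]^d$ with $v^*v=q^4$ and $q\nmid|v_1|^2$. Indeed, complete the sequence $(a_j)$ of Lemma \ref{lem:squares} by zeros. If $\K=\R$ or $s(q)=1$, take $v_j=a_j$. Otherwise take $v_j=a_{2j-1}+ia_{2j}$, and note that $q\nmid a_1^2+a_2^2$ because $s(q)\ge2$.

The matrix $W=q^4\I-2vv^*$ is self-adjoint and $W^2=q^8\I$. Hence
\[
A=W\diag(1,2,\ldots,d)\,W
\]
is self-adjoint and has the stated eigenvalues. The spectral projection of the eigenvalue $q^8$ is $q^{-8}W\diag(1,0,\ldots,0)W$. Its upper left entry is $q^{-8}(q^4-2|v_1|^2)^2$, which is not a power series. So $A$ is not diagonalizable.

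(b) The condition is necessary by (a), where $\Delta_A$ is a constant times a power of $q$. An irreducible $q\in\R[[X]]$ that divides a power of $f$ divides $f$, since it is square-free in $\C[[X]]$. So the condition is sufficient by Theorems \ref{thm:main} and \ref{thm:real}.
\end{proof}

\begin{ex}
Let $q=X_1^2+\cdots+X_n^2$ with $2^k<n\le2^{k+1}$. The fraction field of $\R[X]/(q)$ has level $2^k$, by a theorem of Pfister \cite[Chapter XI]{Lam}. Passing to initial forms in the graded domain $\R[X]/(q)$, we see that $s(q)=2^k$. Take for instance $n=5$. A normal matrix whose discriminant is a unit times a power of $q$ is then unitarily diagonalizable if $d\le2$, or if it is real and $d\le4$. Neither bound can be raised.
\end{ex}

\subsection{Matrices with a given spectrum or discriminant}
Let $q$ be semidefinite, of level $s$, and let the $h_j$ be as in Lemma \ref{lem:squares}. We use the standard construction of Clifford matrices:
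\begin{equation}\label{eq:clifford}
C_0=(h_0),\qquad C_j=\begin{pmatrix}h_j\I&C_{j-1}\\C_{j-1}&-h_j\I\end{pmatrix},\qquad C=C_{s+1}.
\end{equation}
By induction, $C_j^2=(h_0^2+\cdots+h_j^2)\I$. So $C$ is real symmetric, $\Tr C=0$ and $C^2=q^2\I$. It is not divisible by $q$, since $h_1$ is one of its entries.

\begin{theorem}\label{thm:spectrum}
Let $\lambda_1,\ldots,\lambda_l\in\C[[X]]$ be distinct. All normal matrices, of any size, whose set of eigenvalues is $\{\lambda_1,\ldots,\lambda_l\}$ are unitarily diagonalizable if and only if no difference $\lambda_j-\lambda_k$, $j\ne k$, has a semidefinite factor.
\end{theorem}

\begin{proof}
Suppose that $q$ is a semidefinite factor of $\lambda_1-\lambda_2$. The matrix
\[
\Big(\frac{\lambda_1+\lambda_2}2\,\I+\frac{\lambda_1-\lambda_2}{2q}\,C\Big)\oplus\diag(\lambda_3,\ldots,\lambda_l)
\]
is normal and has the given eigenvalues. The projection of $\lambda_1$ is $\frac12(\I+C/q)\oplus0$, which is not a matrix of power series.

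Conversely, suppose that no difference has a semidefinite factor, and let $A$ be normal with these eigenvalues. Its projections $\Pi_j$ have entries in $F$. By Lemma \ref{lem:normal} it suffices to show that they have no pole along any prime $p$ of $\C[[X]]$. Let $q\in\R[[X]]$ be irreducible and divisible by $p$. By Lemma \ref{lem:conj}, $q$ is associate to $p$ or to $p\bar p$.

Let $q$ be indefinite, so that it is associate to $p$. If $\Pi_j$ has a pole along $p$, we can write $\Pi_j=N/(qc)$, where $c\in\R[[X]]$ and $N$ is a matrix of power series not divisible by $q$. Then $\Tr(NN^*)=\mu_jq^2c^2$. The left-hand side is the sum of the squares of the real and imaginary parts of the entries of $N$. This contradicts $s(q)=\infty$.

Let $q$ be semidefinite. For $k\ne j$ we have $q\nmid\lambda_j-\lambda_k$, so $p$ does not divide both $\lambda_j-\lambda_k$ and $\bar\lambda_j-\bar\lambda_k$. Thus one of the matrices
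\[
\frac{A-\lambda_k\I}{\lambda_j-\lambda_k},\qquad\frac{A^*-\bar\lambda_k\I}{\bar\lambda_j-\bar\lambda_k}
\]
has no pole along $p$. Call it $N_k$. It is a linear combination of the spectral projections, with coefficient $1$ at $\Pi_j$ and $0$ at $\Pi_k$. So $\Pi_j=\prod_{k\ne j}N_k$ has no pole along $p$.
\end{proof}

\begin{cor}\label{cor:disc}
Let $\Delta$ be the discriminant of some normal matrix over $\C[[X]]$. All normal matrices whose discriminant is $\Delta$ times a unit are unitarily diagonalizable if and only if $\Delta$ has no semidefinite factor.
\end{cor}

\begin{proof}
The condition is sufficient by Theorem \ref{thm:main}. Let $q$ be a semidefinite factor of $\Delta$. If $\Delta$ is not a square in $\C[[X]]$, then no matrix with discriminant $\Delta$ is diagonalizable. If $\Delta=\delta^2$, then $q\mid\delta$ because $q$ is square-free, and we apply Theorem \ref{thm:spectrum} to $\{\delta,0\}$.
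\end{proof}

\begin{rmk}
We do not give a criterion for the finer problem in which the size and the spectrum are both prescribed. That problem involves representations by sums of squares in $\R[[X]]$ itself. For instance, a normal $2\times2$ matrix with eigenvalues $0$ and $q$, where $q\in\R[[X]]$ is irreducible, has the form $rvv^*$ with $r\in\R[[X]]$ and $v_1,v_2$ coprime. It fails to be diagonalizable exactly when $v(0)=0$. The equality $q=r\,v^*v$ then forces $q$ or $-q$ to be a sum of four squares.
\end{rmk}

\section{Singular value decomposition}\label{sec:svd}

Let $A\in Mat_{e,d}(\K[[X]])$. A \emph{singular value decomposition} of $A$ is a pair of unitary matrices $V,U$ over $\K[[X]]$ such that $V^*AU$ is rectangular diagonal with entries in $\R[[X]]$. We denote by $c_A$ the last nonzero coefficient of the characteristic polynomial of $A^*A$. We use the classical self-adjoint matrix
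\[
\widehat A=\begin{pmatrix}0&A\\A^*&0\end{pmatrix}.
\]
In \cite[Theorem 3.3]{PR} both $c_A$ and $\Delta_{A^*A}$ are assumed to be monomials times units.

\begin{theorem}\label{thm:svd}
\begin{enumerate}
\item[(a)] $A$ has a singular value decomposition if and only if $J_{\widehat A}$ is principal.
\item[(b)] This is the case if $c_A\Delta_{A^*A}$ has no semidefinite factor.
\item[(c)] For every semidefinite $q$ there is a real matrix $A$, with no singular value decomposition, for which $c_A\Delta_{A^*A}$ is a constant times a power of $q$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) If $V^*AU=D$ is real and diagonal, then $\widehat A$ is unitarily conjugate to $\widehat D$, which is diagonalized by a constant matrix. So $J_{\widehat A}$ is principal.

Conversely, if $J_{\widehat A}$ is principal, then the eigenvalues $\lambda$ of $\widehat A$ are in $\R[[X]]$ and its projections $\Pi_\lambda$ are defined over $\K[[X]]$. Let $G=\I_e\oplus(-\I_d)$. Since $G\widehat AG=-\widehat A$, we have $G\Pi_\lambda G=\Pi_{-\lambda}$. Choose one $\lambda$ in each pair $\pm\lambda$ of nonzero eigenvalues, and an orthonormal basis of the image of $\Pi_\lambda$. Let $(v_r,u_r)$ be the list of all these vectors, so that $Au_r=\lambda v_r$ for the corresponding $\lambda$. The vectors $(v_r,u_r)$ and $(v_r,-u_r)$ together are orthonormal, hence so are the families $(\sqrt2\,v_r)$ and $(\sqrt2\,u_r)$.

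The projection $\Pi_0$, taken to be $0$ if $0$ is not an eigenvalue, commutes with $G$. It is therefore the direct sum of the self-adjoint projections onto $\ker A^*$ and $\ker A$. Orthonormal bases of these kernels complete the two families to the columns of $V$ and $U$.

(b) Let $\nu_1,\ldots,\nu_t$ be the distinct nonzero eigenvalues of $A^*A$. The eigenvalues of $\widehat A$ are the $\pm\sqrt{\nu_j}$ and possibly $0$. So, up to a constant,
\[
\Delta_{\widehat A}=\prod_{j<k}(\nu_j-\nu_k)^4\prod_j\nu_j^{\,\epsilon},\qquad\epsilon\in\{1,3\}.
\]
The quotient $(c_A\Delta_{A^*A})^3/\Delta_{\widehat A}$ is a polynomial in the $\nu_j$. It is thus integral over $\R[[X]]$, and so belongs to $\R[[X]]$. Hence $\Delta_{\widehat A}$ has no semidefinite factor, and Theorem \ref{thm:main} applies.

(c) Take the matrix $C$ of \eqref{eq:clifford}, for which $C^*C=q^2\I$. If $V^*CU=D$ were real and diagonal, then $D^2=q^2\I$. So $q$ would divide $D$, and therefore $C$.
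\end{proof}

\begin{rmk}
The factor $c_A$ cannot be omitted, even if the diagonal entries are allowed to be complex. For
\[
A=\begin{pmatrix}X_1+iX_2&X_3+iX_4\\-X_3+iX_4&X_1-iX_2\end{pmatrix}
\]
the matrix $A^*A$ is scalar, so $\Delta_{A^*A}$ is a nonzero constant. The entries of $A$ generate the ideal $(X_1,\ldots,X_4)$, which cannot be generated by two elements. Hence $V^*AU$ is never diagonal. This shows that Theorem 3.1 of the arXiv version of \cite{PR}, whose only assumption concerns $\Delta_{A^*A}$, needs a further hypothesis.
\end{rmk}

\section{Henselian rings of power series}\label{sec:hensel}

Let $\mathcal R\subset\R[[X]]$ be a Henselian local subring containing $\R$, whose maximal ideal consists of its elements that vanish at the origin. Put $\mathcal S=\mathcal R[i]$. Examples are the convergent series, the algebraic series, and the germs of a quasianalytic class.

\begin{theorem}\label{thm:hensel}
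{\rm(a)} A normal matrix $A\in Mat_d(\mathcal S)$ is unitarily diagonalizable over $\mathcal S$ if and only if the ideal $J_A\subset\mathcal S$ is principal.

{\rm(b)} Suppose that $\mathcal R$ and $\mathcal S$ are factorial, as they are for convergent or algebraic series. Then the theorems, propositions, lemmas and corollary of Sections \ref{sec:reduction}--\ref{sec:svd} hold with $\mathcal R$ and $\mathcal S$ in place of $\R[[X]]$ and $\C[[X]]$, factors and levels being taken in $\mathcal R$.
\end{theorem}

\begin{proof}
The proof of Lemma \ref{lem:normal} works over $\mathcal S$, since units of $\mathcal R$ with positive constant term are squares. The condition in (a) is necessary by Lemma \ref{lem:vandermonde}. If it holds, apply Lemma \ref{lem:algebra} with $\Lambda=\mathcal S$. The algebra $B_0\subset Mat_d(\C)$ is commutative and stable under $*$. So it consists of normal matrices and has no nonzero nilpotent element. We conclude by Lemmas \ref{lem:algebra}(c) and \ref{lem:normal}(b).

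For (b), the proofs use only that the two rings are factorial and Henselian, with residue fields $\R$ and $\C$, and that the fraction field of $\mathcal R$ is formally real.
\end{proof}

By Risler's real Nullstellensatz \cite{Ris}, an irreducible $q\in\R\{X\}$ is indefinite if and only if its real zero set has dimension $n-1$ at the origin. Equivalently, $q$ changes sign in every neighborhood of the origin. When all the factors of the discriminant are of this kind, normality can be replaced by a condition that is plainly necessary.

\begin{theorem}
Let $A\in Mat_d(\C\{X\})$. Suppose that each irreducible factor of $\Delta_A$ in $\C\{X\}$ has a real zero set of dimension $n-1$ at the origin. Then $A$ is diagonalizable over $\C\{X\}$ if and only if there is a constant $c$ such that $A(x)$ is diagonalizable, with spectral projections of norm at most $c$, for all small real $x$ with $\Delta_A(x)\ne0$.
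\end{theorem}

\begin{proof}
Only the sufficiency needs proof. The matrices $\I,A(x),\ldots,A(x)^l$ are linearly dependent on an open set, so $A$ is semisimple. Suppose that a prime $p$ divides $\sigma_A$. Apply Lemma \ref{lem:algebra}(b) to the localization at $(p)$ and clear denominators. We obtain $N\in Mat_d(\C\{X\})$, a polynomial in $A$ with meromorphic coefficients, such that $p\mid N^2$ and $p\nmid N$.

For a dense set of small real $x$, the matrix $N(x)$ is a polynomial in $A(x)$. Hence $\|N(x)\|\le lc\,\rho(N(x))$, where $\rho$ is the spectral radius. By continuity this holds for all small real $x$, so $N$ vanishes on the real zeros of $p$. But some entry of $N$ is coprime to $p$, and the common real zeros of two coprime germs have dimension at most $n-2$. This contradiction shows that $\sigma_A$ is a unit, and Theorem \ref{thm:arbitrary} applies.
\end{proof}

\section{The defect set and changes of parameters}\label{sec:defect}

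Let $M$ be a connected real analytic manifold, and let $A:M\to Mat_d(\C)$ be analytic with normal values. Let $l$ be the largest number of distinct eigenvalues of $A(x)$, $x\in M$. It is the generic rank of $(\Tr A^{j+k})_{0\le j,k<d}$, so every germ of $A$ has exactly $l$ distinct eigenvalues. Thus $\Delta_A$ and the minors $\omega_\nu$ are global analytic functions. The minors generate an ideal $\J_A$ in the sheaf of complex-valued analytic functions.

We denote by $Z_A$ the set of points at which the germ of $A$ is not analytically unitarily diagonalizable. For real symmetric $A$, Aubertin \cite{Au} deduced from \cite{KP,PR} that the points with no local continuous eigenframe lie in a locally finite union of submanifolds of codimension at least two. These points belong to $Z_A$, for which we can give equations.

\begin{theorem}\label{thm:defect}
{\rm(a)} $Z_A$ is the set of points where $\J_A$ is not principal. It is a closed analytic subset of codimension at least two, given near each point by the equation $\sigma_A=0$.

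{\rm(b)} Let $\varphi:M'\to M$ be analytic, with $M'$ connected and $\Delta_A\circ\varphi\not\equiv0$. Then $A\circ\varphi$ is unitarily diagonalizable near every point if and only if the inverse image ideal $\varphi^*\J_A$ is locally principal.
\end{theorem}

\begin{proof}
The first assertion is Theorem \ref{thm:hensel}(a). Near a given point write $\omega_A=g_A\eta$, where the $\eta_\nu$ are real and have no common factor at that point. Their common complex zeros have codimension at least two in a neighborhood. So the $\eta_\nu$ remain coprime at all nearby points, and $Z_A$ is locally the set $\{\eta=0\}=\{\sigma_A=0\}$. This proves (a).

In (b), the family $A\circ\varphi$ has the same $l$ as $A$, so $\J_{A\circ\varphi}=\varphi^*\J_A$.
\end{proof}

Hence the sequences of blowings-up that make $A$ locally diagonalizable are exactly those that principalize $\J_A$. Making $\Delta_A$ normal crossings, as in \cite[Section 5]{PR}, is one way to achieve this.

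\section{The global case}\label{sec:global}

We keep the notation of Section \ref{sec:defect}, with $M$ second countable. Suppose that $\J_A$ is locally principal. The pairs $(x,\lambda)$, where $\lambda$ is the germ at $x$ of an analytic eigenvalue, then form an unramified covering $\Sigma_A\to M$ with $l$ sheets. The sheets stay apart even where the eigenvalues cross. The images of the analytic projections $\Pi_\lambda$ form a vector bundle $E_A$ on $\Sigma_A$, whose rank may depend on the component.

\begin{theorem}\label{thm:global}
There is an analytic map $U:M\to U_d(\C)$ such that $U^*AU$ is diagonal if and only if the following three conditions hold:
\begin{enumerate}
\item[(i)] $\J_A$ is locally principal;
\item[(ii)] the covering $\Sigma_A\to M$ is trivial;
\item[(iii)] $E_A$ is topologically trivial on each sheet.
\end{enumerate}
If $A$ is real symmetric, the same holds with $U$ orthogonal and $E_A$ a real bundle.

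Condition {\rm(i)} holds if, at every point, each irreducible real analytic germ dividing $\Delta_A$ changes sign. If $M$ is contractible, then {\rm(i)} implies {\rm(ii)} and {\rm(iii)}.
\end{theorem}

\begin{proof}
If $U$ exists, then (i) holds by Theorem \ref{thm:defect}. The distinct diagonal entries of $U^*AU$ have distinct germs at every point, so they trivialize $\Sigma_A$. The columns of $U$ trivialize $E_A$.

Conversely, (i) and (ii) give global analytic eigenvalues $\lambda_j$ and projections $\Pi_j$. By (iii) the image of $\Pi_j$ has a continuous frame $(w_r)$, which we may take orthonormal. Every continuous map $M\to\K^d$ is a uniform limit of analytic maps, by Grauert's embedding theorem \cite{Grt} and Whitney's approximation theorem \cite{Wh}. If the $w'_r$ are analytic and uniformly close to the $w_r$, then the $\Pi_jw_r'$ form an analytic frame. The Gram--Schmidt process makes it orthonormal, and these frames give the columns of $U$. In the real symmetric case the $\Pi_j$ are real and we take $\K=\R$.

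The sufficient condition for (i) is Theorem \ref{thm:main} for convergent series. Finally, coverings and vector bundles over a contractible manifold are trivial.
\end{proof}

Conditions (ii) and (iii) are the obstructions known for continuous families with simple eigenvalues, see \cite{GP,FP}. Both occur. Consider
\[
\begin{pmatrix}0&1+e^{it}\\1+e^{-it}&0\end{pmatrix}\ \text{ on }S^1,\qquad
\begin{pmatrix}x_3&x_1-ix_2\\x_1+ix_2&-x_3\end{pmatrix}\ \text{ on }S^2 .
\]
The first family satisfies (i), but its eigenvalues $\pm2\cos(t/2)$ are exchanged along the circle. The second satisfies (i) and (ii), but its eigenbundles are the Hopf bundle and its dual.

If $M$ is simply connected, (i) alone gives global $\lambda_j$ and $\Pi_j$. They are algebraic over the entries of $A$, so they are Nash when $A$ is a Nash family on an open semialgebraic set. Thus the normal crossings assumption of \cite[Theorem 6.1]{PR} can be replaced by (i).

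For polynomial families it is enough that each factor of the discriminant change sign somewhere, and the conclusion is stronger.

\begin{theorem}
Let $A\in Mat_d(\C[X])$ be normal. Suppose that every irreducible $q\in\R[X]$ dividing $\Delta_A$ takes both signs on $\R^n$. Then $A$ is diagonalized by a constant unitary matrix.
\end{theorem}

\begin{proof}
The proof of Proposition \ref{prop:level}(a) works in $\C[X]$. It gives $\Delta_A=g^2\sigma$ with $\sigma=\sum\eta_\nu^2$, where the $\eta_\nu\in\R[X]$ are coprime Pl\"ucker coordinates of $\C(X)[A]$. Suppose that an irreducible $q\in\R[X]$ divides $\sigma$. Then all the $\eta_\nu$ vanish on the real zeros of $q$. An irreducible polynomial that changes sign generates the ideal of its real zero set \cite[Theorem 4.5.1]{BCR}. So $q$ divides all the $\eta_\nu$, which is impossible.

Hence $\sigma$ is constant. The $\eta_\nu$ are then bounded on $\R^n$, so they are constant too, and $\C(X)[A]$ has a basis of constant matrices. These matrices belong to a commutative algebra stable under $*$, so they are normal and commute. A constant unitary matrix diagonalizes all of them, and therefore $A$.
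\end{proof}

For a Hermitian pencil $X_1A_1+X_2A_2$ whose eigenvalues are linear forms, this gives back the theorem of Motzkin and Taussky \cite{MT} that $A_1$ and $A_2$ commute.

\end{document}
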